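\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The local contour-solid theorem]{On the best constant in the local contour-solid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\C$ be a bounded open set, let $\zeta_0\in\partial\Omega$, and let $f$ be continuous on $\overline\Omega$ and holomorphic in $\Omega$. Suppose that $|f(\zeta)-f(\zeta_0)|\le\mu(|\zeta-\zeta_0|)$ on $\partial\Omega$, where $\mu$ is a concave modulus of continuity. By theorems of Tamrazov and Hinkkanen, the same estimate holds in $\Omega$ up to an absolute constant. We prove that the best constant is $2$. If $\mu$ is nondecreasing and only $\mu(t)/t$ is assumed to be nonincreasing, the best constant is $e^{4G/\pi}=3.2099\dots$, where $G$ is Catalan's constant. For an arbitrary majorant, we show that monomials on annuli are extremal up to this same sharp factor. The proofs reduce the problem, without loss, to an estimate for harmonic measure in simply connected domains. We finish with consequences for moduli of continuity in one and several variables.
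\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a bounded open set $\Omega\subset\C$, let $A(\Omega)$ be the algebra of continuous functions on $\overline\Omega$ that are holomorphic in $\Omega$. The \emph{contour-solid problem} asks how much of the regularity of $f\in A(\Omega)$ along $\partial\Omega$ persists on $\overline\Omega$. In its local form, one fixes $\zeta_0\in\partial\Omega$ and a nondecreasing function $\mu$, assumes that
\begin{equation}\label{contour}
|f(\zeta)-f(\zeta_0)|\le\mu(|\zeta-\zeta_0|)\qquad(\zeta\in\partial\Omega),
\end{equation}
and looks for a constant $C$ such that
\begin{equation}\label{solid}
|f(z)-f(\zeta_0)|\le C\mu(|z-\zeta_0|)\qquad(z\in\overline\Omega).
\end{equation}
The global form, in which both points vary, follows from the local one with the same constant.

\medskip

The subject goes back to Hardy and Littlewood, Warschawski, Walsh and Sewell, and the problems raised in Sewell's monograph \cite{Se} led to the general theory of Tamrazov \cite{T73}. For simply connected domains, Tamrazov proved that an absolute constant serves for every modulus of continuity $\mu$. Rubel, Shields and Taylor \cite{RST} obtained a global theorem of this kind, and showed that the constant cannot be $1$, even in the disc. Smith and Stegenga \cite{SS} gave lower bounds for the constant in the local problem.

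\medskip

General open sets are more delicate, since the boundary may carry almost no harmonic measure near $\zeta_0$. Nevertheless, Gehring, Hayman and Hinkkanen \cite{GHH} proved that H\"older conditions pass from $\partial\Omega$ to $\overline\Omega$ with $C=1$. Hinkkanen \cite{H85} and Tamrazov \cite{T87} extended this to majorants for which $\log\mu(e^x)$ is concave. Hinkkanen then showed that an absolute constant exists for all bounded open sets and all $\mu$ with $\mu(2t)\le2\mu(t)$; see \cite{H87,H89} and the survey \cite{H08}. The smallest value that we know of in this generality is $74$. To our knowledge, the best constant has remained undetermined, even for concave $\mu$.

\medskip

Our purpose is to find it. We prove that \emph{for concave $\mu$, the best constant in \eqref{solid} over all bounded open sets is $2$} (Theorem \ref{thm:concave}). For the larger class in which $\mu(t)/t$ is nonincreasing, the best constant is
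\[
\Lambda:=e^{4G/\pi}=3.2099\dots,\qquad G=\sum_{j\ge0}\frac{(-1)^j}{(2j+1)^2}.
\]
For subadditive $\mu$, and for Hinkkanen's class, we do not obtain the exact values, but we place them in $(3.3,4]$ and $(3.8,4.72)$, respectively. All these upper bounds hold for the global problem too, where we do not claim that they are sharp.

\medskip

For Jordan domains, these estimates follow quickly from a symmetrization theorem of Baernstein \cite{Ba}. What is new is that arbitrary open sets behave no worse. That the single-valuedness of $f$ can make up for a thin boundary is already the point of \cite{GHH,H87}. Here it is used in an exact form: the argument principle forces the components of the set where $|f|$ exceeds a suitable majorant to be simply connected.

\medskip

The paper has the following plan.

\medskip

Section \ref{sec:tools} collects the tools. We study the slit plane, which turns out to be extremal, prove the statement on level sets (Lemma \ref{lem:level}), and control the behaviour of $f$ at $\zeta_0$.

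\medskip

In Section \ref{sec:main} we solve the extremal problem exactly for a family of majorants (Theorem \ref{thm:exact}). From this we solve it for every majorant up to the sharp factor $\Lambda$ (Theorem \ref{thm:general}), and characterize the majorants for which \eqref{solid} holds with some constant (Corollary \ref{cor:char}). The concave case is treated in Subsection \ref{sub:concave}.

\medskip

Section \ref{sec:cons} deals with the other classical families of majorants and with the global problem.

\subsection{Preliminaries}

A \emph{majorant} is a nondecreasing function $\mu:(0,\infty)\to(0,\infty)$. We put $\mu(0)=0$, and we do not assume continuity. We normalize \eqref{contour} by taking $\zeta_0=0$ and $f(\zeta_0)=0$.

\begin{definition}
A pair $(\Omega,f)$ is \emph{$\mu$-admissible} if $\Omega$ is a bounded open set, $0\notin\Omega$, $f\in A(\Omega)$, and $|f(\zeta)|\le\mu(|\zeta|)$ for all $\zeta\in\partial\Omega$. It is \emph{punctured} if $0$ is an isolated point of $\partial\Omega$. For $r>0$, we set
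\[
\mu^*(r)=\sup|f(z)|,
\]
where the supremum runs over all non-punctured $\mu$-admissible pairs and all $z\in\overline\Omega$ with $|z|=r$.
\end{definition}

Allowing $0\notin\overline\Omega$ does not change $\mu^*$, since one can add to $\Omega$ a small disc with $0$ on its boundary and put $f=0$ there. Punctured pairs have to be excluded for majorants such as $\mu(t)=t^2$, as $f(z)=z$ on $\D\setminus\{0\}$ shows. For the four classes mentioned above, our upper bounds will cover them as well.

\medskip

We write $\omega(z,\cdot,U)$ for harmonic measure. The Riesz measure of a subharmonic function $v$ is $\Delta v/2\pi$; see \cite{Ra} for the basic theory. The one non-elementary result that we use is the following.

\begin{theorem}[Baernstein \cite{Ba}]\label{thm:baernstein}
Let $F$ be holomorphic, univalent and zero-free in $\D$, with $F(0)=1$, and let $F_0(z)=\bigl(\frac{1+z}{1-z}\bigr)^2$. Then, for every convex nondecreasing $\phi:\R\to\R$ and every $0<\rho<1$,
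\[
\int_0^{2\pi}\phi\bigl(\log|F(\rho e^{i\theta})|\bigr)\,d\theta\le\int_0^{2\pi}\phi\bigl(\log|F_0(\rho e^{i\theta})|\bigr)\,d\theta .
\]
\end{theorem}

This is the case of Baernstein's symmetrization principle in which the comparison domain is the slit plane $S=\C\setminus(-\infty,0]=F_0(\D)$. Indeed, $F(\D)$ contains no circle centred at $0$, so its circular symmetrization lies in $S$.

\section{Toolbox: the slit plane, level sets, and the base point}\label{sec:tools}

\subsection{The case of the slit plane}

The distribution of $|\zeta|$ under $\omega(1,\cdot,S)$ is the probability measure
\[
d\sigma(t)=\frac{dt}{\pi\sqrt t\,(1+t)}\qquad(t>0).
\]
For a majorant $\mu$ with $\log\mu\in L^1(\sigma)$, define
\[
\mu^\sharp(r)=\exp\int_0^\infty\log\mu(rt)\,d\sigma(t)=\exp\left(\frac1\pi\int_\R\frac{\log\mu(ry^2)}{1+y^2}\,dy\right).
\]
The substitution $t=y^2$ gives
\begin{equation}\label{sigma}
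\sigma\bigl((s,\infty)\bigr)=\frac2\pi\arctan\frac1{\sqrt s},\qquad
\int\log t\,d\sigma=0,\qquad
\int\log^+t\,d\sigma=\frac{4G}\pi .
\end{equation}
Moreover, if $a,b\ge0$ and $a+b>0$, the Poisson formula for $2\log|\sqrt a+\sqrt{br}\,\xi|$ in the half-plane $\Re\xi>0$ shows that
\begin{equation}\label{affine}
\mu(t)=a+bt\quad\Longrightarrow\quad\mu^\sharp(r)=\bigl(\sqrt a+\sqrt{br}\bigr)^2 .
\end{equation}

\begin{proposition}\label{prop:hm}
Let $U$ be a bounded Jordan domain with $0\notin\overline U$, and let $z_0\in U$, $r=|z_0|$. If $\phi:\R\to\R$ is convex, nondecreasing and Lipschitz, then
\[
\int_{\partial U}\phi(\log|\zeta|)\,\omega(z_0,d\zeta,U)\le\int_0^\infty\phi\bigl(\log (rt)\bigr)\,d\sigma(t).
\]
\end{proposition}

\begin{proof}
Let $F$ map $\D$ conformally onto $U$, with $F(0)=z_0$. Apply Theorem \ref{thm:baernstein} to $F/z_0$ and to $x\mapsto\phi(\log r+x)$, and divide by $2\pi$. Since $F$ is continuous and zero-free on $\overline\D$, the left-hand side tends to the integral over $\partial U$ as $\rho\to1$.

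The function $\log|F_0|$ is the Poisson integral of its boundary values $\log\cot^2(\theta/2)$. By Jensen's inequality, the right-hand side is therefore at most
\[
\frac1\pi\int_0^\pi\phi\bigl(\log r+\log\cot^2(\theta/2)\bigr)\,d\theta .
\]
Now substitute $t=\cot^2(\theta/2)$.
\end{proof}

Our lower bounds come from the standard device of prescribing the modulus of a function on the boundary.

\begin{proposition}\label{prop:lower}
Let $\mu$ be a majorant such that $x\mapsto\log\mu(e^x)$ is Lipschitz. Then $\mu^*\ge\mu^\sharp$. This remains true if only circular sectors with vertex $0$ are allowed in the definition of $\mu^*$.
\end{proposition}

\begin{proof}
Let $L$ be the Lipschitz constant. The function
\[
H(z)=\frac1\pi\int_\R\frac{\Re\sqrt z}{|\sqrt z-iy|^2}\,\log\mu(y^2)\,dy
\]
is harmonic in $S$, and $H(r)=\log\mu^\sharp(r)$ for $r>0$. Replacing $y$ by $\sqrt t\,y$, we get
\[
|H(te^{i\theta})-\log\mu(t)|\le LE(\theta),\qquad
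E(\theta):=\frac1\pi\int_\R\frac{\cos(\theta/2)\,|\log y^2|}{|e^{i\theta/2}-iy|^2}\,dy .
\]
Here $E(\theta)$ is the Poisson integral, at $e^{i\theta/2}$, of a function that is continuous and equal to zero at $\pm i$. Hence $E$ is even and bounded on $(-\pi,\pi)$, and $E(\theta)\to0$ as $\theta\to\pi$.

Let $F$ be holomorphic in $S$ with $\log|F|=H$. For $0<\theta_0<\pi$ and $\delta>0$, put
\[
f=e^{-LE(\theta_0)}Fq,\qquad q(z)=\frac{\sqrt z}{(\sqrt z+\delta)(1+\delta\sqrt z)} .
\]
In $S$ we have $|q|\le1$, and $q$ tends to $0$ at $0$ and at $\infty$. Thus $f(z)\to0$ as $z\to0$. Moreover, $|f(z)|\le\mu(|z|)$ holds on the rays $\arg z=\pm\theta_0$, and on $|z|=R$ if $R>r$ is large enough. So $f$ and the sector $\{0<|z|<R,\ |\arg z|<\theta_0\}$ form a $\mu$-admissible pair. Finally,
\[
|f(r)|=e^{-LE(\theta_0)}q(r)\mu^\sharp(r)\longrightarrow\mu^\sharp(r)
\]
as $\theta_0\to\pi$ and $\delta\to0$.
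\end{proof}

\subsection{Simple connectivity of level sets}

The next lemma is the central step of the paper.

\begin{lemma}\label{lem:level}
Let $\phi\in C^\infty(\R)$ be convex, with $0\le\phi'\le1$. Let $g$ be holomorphic in an open set $\Omega\subset\C\setminus\{0\}$, and put
\[
u(z)=\log|g(z)|-\phi(\log|z|).
\]
Let $\tau\in\R$ be a regular value of $u$, and let $U$ be a component of $\{u>\tau\}$ that is relatively compact in $\Omega$. Then $U$ is a Jordan domain.
\end{lemma}

\begin{proof}
The function $\Phi(z)=\phi(\log|z|)$ extends to a subharmonic function on $\C$. Its Riesz measure gives mass $\phi'(\log t)$ to the disc $\{|z|\le t\}$, so its total mass is at most $1$.

Since $\tau$ is a regular value, $\partial U$ consists of finitely many disjoint smooth Jordan curves in $\Omega$: an outer curve $\gamma_0$ and inner curves $\gamma_1,\dots,\gamma_m$. Orient all of them counterclockwise. On $\gamma_j$, let $\partial_n$ be the derivative along the normal that points to the unbounded component of $\C\setminus\gamma_j$, and set
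\[
N_j=\frac1{2\pi}\int_{\gamma_j}\partial_n\log|g|\,ds,\qquad
M_j=\frac1{2\pi}\int_{\gamma_j}\partial_n\Phi\,ds .
\]
By the Cauchy--Riemann equations, $N_j$ is the winding number of $g\circ\gamma_j$ about $0$, so it is an integer. By Green's formula, $M_j$ is the Riesz mass of $\Phi$ enclosed by $\gamma_j$, so $0\le M_j\le1$.

On $\gamma_0$ the normal points out of $U$, so $\partial_nu<0$. Hence $N_0<M_0\le1$, that is, $N_0\le0$. On an inner curve the normal points into $U$, so $\partial_nu>0$. Hence $N_j>M_j\ge0$, that is, $N_j\ge1$. As $g$ has no zeros in $\overline U$, the argument principle gives
\[
0=N_0-\sum_{j=1}^mN_j\le-m .
\]
Therefore $m=0$.
\end{proof}

\subsection{Behaviour at the base point}

The following lemma is needed only for the case $k\ge1$ of Theorem \ref{thm:exact}, and not for the constant $2$. Statements of this type are known (compare \cite{GHH,T87}); we include a proof for completeness.

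\begin{lemma}\label{lem:base}
Let $\Omega$ be a bounded open set, and let $0$ be a non-isolated point of $\partial\Omega$. Let $g(z)=f(z)/z^k$, where $f\in A(\Omega)$ and $k\ge0$ is an integer. If $K,\rho>0$ and $|g|\le K$ on $\partial\Omega\cap\{0<|z|<\rho\}$, then
\[
\limsup_{z\to0,\ z\in\Omega}|g(z)|\le K .
\]
\end{lemma}

\begin{proof}
On $\{0<|z|<\rho\}$, define $v=\log^+(|g|/K)$ in $\Omega$ and $v=0$ elsewhere. Then $v$ is continuous and subharmonic. The function $v+k\log|z|$ is bounded above, so it extends subharmonically across $0$. Consequently, the Riesz measure $\nu$ of $v$ is finite on $B=\{0<|z|<\rho/2\}$, and
\[
v(z)=c\log|z|+\int_B\log|z-\xi|\,d\nu(\xi)+h(z)\qquad(z\in B),
\]
where $c\in\R$ and $h$ is harmonic in $B\cup\{0\}$. For $t<\rho/4$, the oscillation of $v$ on $|z|=t$ thus satisfies
\[
\osc(t)\le\int_B\log\frac{t+|\xi|}{\bigl|t-|\xi|\bigr|}\,d\nu(\xi)+O(t).
\]
The integral $\int_0^\infty\log\frac{t+s}{|t-s|}\frac{dt}t$ is finite and independent of $s>0$. Hence $\int_0^{\rho/4}\osc(t)\,dt/t<\infty$, and so $\liminf_{t\to0}\osc(t)=0$.

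The maximum of $v$ on $|z|=t$ is a convex function of $\log t$, so it has a limit $\ell\in[0,\infty]$ as $t\to0$. We have to show that $\ell=0$. If $\ell>0$, there are arbitrarily small circles $|z|=t$ on which $v>0$. Since $0$ is not isolated in $\partial\Omega$, we can then find infinitely many disjoint annuli in $B$, each bounded by two such circles and containing a point of $\partial\Omega$. At that point, $v=0$.

Let $A$ be one of these annuli. Choose a regular value $\tau$ of $v$ on $\{v>0\}$ with $0<\tau<\min_{\partial A}v$. The set $W=\{z\in A:v(z)<\tau\}$ is nonempty, relatively compact in $A$, and bounded by finitely many smooth closed curves in $\Omega$. With the outer normal of $W$,
\[
\nu(W)=\frac1{2\pi}\int_{\partial W}\partial_n\log|g|\,ds .
\]
The integrand is positive, and the right-hand side is a sum of winding numbers. Therefore $\nu(A)\ge\nu(W)\ge1$ for each of the annuli, which contradicts $\nu(B)<\infty$.
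\end{proof}

\section{Main results}\label{sec:main}

We begin with the majorants for which $\mu^*$ can be computed exactly.

\begin{definition}
For an integer $k\ge0$, let $\mathcal W_k$ be the set of majorants $w$ such that $x\mapsto\log w(e^x)$ is convex and all its slopes lie in $[k,k+1]$.
\end{definition}

For instance, $\mathcal W_0$ contains $\max\{1,t\}$ and the functions $a+bt$ of \eqref{affine}.

\begin{theorem}\label{thm:exact}
Let $w\in\mathcal W_k$, and let $(\Omega,f)$ be $w$-admissible. If $k\ge1$, assume that the pair is not punctured. Then
\begin{equation}\label{main}
|f(z)|\le w^\sharp(|z|)=\exp\left(\frac1\pi\int_0^\infty\frac{\log w(|z|t)}{\sqrt t\,(1+t)}\,dt\right)\qquad(z\in\overline\Omega\setminus\{0\}).
\end{equation}
The estimate is sharp for every $w$ and every value of $|z|$; that is, $w^*=w^\sharp$.
\end{theorem}

\begin{proof}
Sharpness follows from Proposition \ref{prop:lower}. By continuity, it is enough to prove \eqref{main} at a point $z_0\in\Omega$. Put
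\[
r=|z_0|,\qquad g(z)=\frac{f(z)}{z^k},\qquad\phi(x)=\log w(e^x)-kx .
\]
Then $\phi$ is convex with slopes in $[0,1]$, and $\log|g(\zeta)|\le\phi(\log|\zeta|)$ on $\partial\Omega\setminus\{0\}$. If $0\in\partial\Omega$, we also have
\begin{equation}\label{atzero}
\limsup_{z\to0,\ z\in\Omega}\log|g(z)|\le\inf_\R\phi .
\end{equation}
For $k=0$ this holds because $f(0)=0$. For $k\ge1$, apply Lemma \ref{lem:base} with $K=e^{\phi(\log\rho)}$ and let $\rho\to0$.

Given $\varepsilon>0$, let $\eta_\varepsilon$ be a smooth even probability density supported in $[-\varepsilon,\varepsilon]$, and set
\[
\phi_\varepsilon=\varepsilon+\eta_\varepsilon*\max\{\phi,-1/\varepsilon\}.
\]
This function is smooth and convex, with $0\le\phi_\varepsilon'\le1$. By Jensen's inequality and the Lipschitz bound on $\phi$,
\begin{equation}\label{smooth}
\varepsilon\le\phi_\varepsilon-\max\{\phi,-1/\varepsilon\}\le2\varepsilon .
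\end{equation}
Let $u(z)=\log|g(z)|-\phi_\varepsilon(\log|z|)$. By the boundary hypothesis, \eqref{atzero} and \eqref{smooth}, the upper limit of $u$ at every point of $\partial\Omega$ is negative. Hence $\{u\ge0\}$ is a compact subset of $\Omega$. We claim that
\begin{equation}\label{claim}
\log|g(z_0)|\le\int_0^\infty\phi_\varepsilon\bigl(\log(rt)\bigr)\,d\sigma(t).
\end{equation}

If $u(z_0)\le0$, this follows from Jensen's inequality, since $\int\log t\,d\sigma=0$. Otherwise, by Sard's theorem, $u$ has arbitrarily small regular values $\tau\in(0,u(z_0))$. For such a $\tau$, let $U$ be the component of $\{u>\tau\}$ that contains $z_0$. By Lemma \ref{lem:level}, $U$ is a Jordan domain, and $0\notin\overline U$ because $\overline U\subset\Omega$. The function $\log|g|$ is harmonic near $\overline U$, and it equals $\tau+\phi_\varepsilon(\log|\zeta|)$ on $\partial U$. Proposition \ref{prop:hm} now gives
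\begin{align*}
\log|g(z_0)|&=\tau+\int_{\partial U}\phi_\varepsilon(\log|\zeta|)\,\omega(z_0,d\zeta,U)\\
&\le\tau+\int_0^\infty\phi_\varepsilon\bigl(\log(rt)\bigr)\,d\sigma(t).
\end{align*}
Letting $\tau\to0$, we obtain \eqref{claim}.

Finally, let $\varepsilon\to0$. By \eqref{smooth}, dominated convergence and \eqref{sigma}, the right-hand side of \eqref{claim} tends to $\log w^\sharp(r)-k\log r$. This proves \eqref{main}.
\end{proof}

\begin{remark}
Subharmonicity of $\log|f|$ alone gives no bound of this kind. The function $\log(R|z|^{1/2})$ is harmonic in the annulus $R^{-2}<|z|<R^2$ and equals $\log^+|z|$ on its boundary, but its value at $1$ is $\log R$.
\end{remark}

We turn to arbitrary majorants. The simplest admissible pairs are monomials on annuli, and they lead to the quantity
\[
\mu_\circ(r)=\sup\left\{\min\Bigl\{\mu(s)\Bigl(\frac rs\Bigr)^k,\ \mu(t)\Bigl(\frac rt\Bigr)^k\Bigr\}:\ 0<s\le r<t,\ k=0,1,2,\dots\right\}.
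\]
The choice $s=r$, $k=0$ shows that $\mu_\circ\ge\mu$.

\begin{theorem}\label{thm:general}
For every majorant $\mu$ and every $r>0$,
\[
\mu_\circ(r)\le\mu^*(r)\le\Lambda\,\mu_\circ(r).
\]
Neither constant can be improved.
\end{theorem}

\begin{proof}
Given $s\le r<t$ and $k$, let $c=\min\{\mu(s)s^{-k},\mu(t)t^{-k}\}$. The function $cz^k$ on $\{s<|z|<t\}$ gives a $\mu$-admissible pair. This proves the first inequality.

For the second, we may assume that $M=\mu_\circ(r)$ is finite. Put
\[
L_k=\sup_{0<s\le r}\mu(s)(r/s)^k,\qquad R_k=\sup_{t>r}\mu(t)(r/t)^k .
\]
Then $\min\{L_k,R_k\}\le M$ for every $k$. Also, $L_0=\mu(r)\le M$, and $L_k\ge2^k\mu(r/2)\to\infty$. So there is a $k\ge0$ with $L_k\le M<L_{k+1}$, and for this $k$ we must have $R_{k+1}\le M$. It follows that
\[
\mu(t)\le w(t):=M\max\{(t/r)^k,(t/r)^{k+1}\}\qquad(t>0).
\]
Now $w\in\mathcal W_k$, and $w^\sharp(r)=\Lambda M$ by \eqref{sigma}. Theorem \ref{thm:exact} gives $\mu^*(r)\le\Lambda M$.

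For $\mu(t)=t$ we have $\mu^*=\mu^\sharp=\mu=\mu_\circ$. For $\mu(t)=\max\{1,t\}$ and $r=1$ we have $L_0=1$ and $R_k\le1$ for $k\ge1$. Thus $\mu_\circ(1)=1$, while $\mu^*(1)=\mu^\sharp(1)=\Lambda$.
\end{proof}

\begin{corollary}\label{cor:char}
For a majorant $\mu$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that \eqref{contour} implies \eqref{solid} for every bounded open set $\Omega$, every non-isolated $\zeta_0\in\partial\Omega$, and every $f\in A(\Omega)$.
\item[(ii)] There is a constant $C'$ such that, for all $0<s\le r<t$ and all integers $k\ge0$,
\[
\min\left\{\frac{\mu(s)}{s^k},\frac{\mu(t)}{t^k}\right\}\le C'\,\frac{\mu(r)}{r^k}.
\]
\end{enumerate}
The least such constants satisfy $C'\le C\le\Lambda C'$.
\end{corollary}

\begin{proof}
Condition (i) says that $\mu^*\le C\mu$, and condition (ii) says that $\mu_\circ\le C'\mu$.
\end{proof}

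\subsection{The concave case}\label{sub:concave}

For concave majorants, it is better to compare $\mu$ with a tangent line.

\begin{theorem}\label{thm:concave}
Let $\mu$ be a concave majorant. Then every $\mu$-admissible pair $(\Omega,f)$, punctured or not, satisfies
\[
|f(z)|\le2\mu(|z|)\qquad(z\in\overline\Omega).
\]
In particular, \eqref{contour} implies \eqref{solid} with $C=2$ at every boundary point of every bounded open set. No smaller constant works, even for Jordan domains and continuous concave $\mu$ with $\mu(0+)=0$.
\end{theorem}

\begin{proof}
The case $z=0$ is trivial, so let $r=|z|>0$. Let $w(t)=a+bt$ be a supporting line of $\mu$ at $r$, so that $\mu\le w$ and $\mu(r)=a+br$. Since $\mu$ is positive on $(0,\infty)$, we have $a,b\ge0$, and so $w\in\mathcal W_0$. By Theorem \ref{thm:exact} and \eqref{affine},
\[
|f(z)|\le\bigl(\sqrt a+\sqrt{br}\bigr)^2\le2(a+br)=2\mu(r).
\]

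For sharpness, let $\mu_n(t)=\min\{nt,1+t\}$ with $n\ge2$. These majorants are concave, and $\mu_n(1)=2$. By monotone convergence and \eqref{affine}, $\mu_n^\sharp(1)\to4$. Proposition \ref{prop:lower} completes the proof.
\end{proof}

\section{Consequences for moduli of continuity}\label{sec:cons}

For a class $\mathcal M$ of majorants, the best constant in the local contour-solid theorem is
\[
C(\mathcal M)=\sup\{\mu^*(r)/\mu(r):\ \mu\in\mathcal M,\ r>0\}.
\]
For $0\le\alpha\le\beta$, let $\mathcal M_{\alpha,\beta}$ consist of the majorants for which $\mu(t)/t^\alpha$ is nondecreasing and $\mu(t)/t^\beta$ is nonincreasing. Let $\mathcal S$ be the class of subadditive majorants, and let $\mathcal H$ be the class of majorants with $\mu(2t)\le2\mu(t)$.

\begin{theorem}\label{thm:classes}
The following statements hold.
\begin{enumerate}
\item[(i)] If the open interval $(\alpha,\beta)$ contains no integer, then $C(\mathcal M_{\alpha,\beta})=\Lambda^{\beta-\alpha}$. Otherwise, $C(\mathcal M_{\alpha,\beta})=\infty$. In particular, $C(\mathcal M_{0,1})=\Lambda$.
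\item[(ii)] $3.3<C(\mathcal S)\le4$.
\item[(iii)] $3.8<C(\mathcal H)<4.72$.
\end{enumerate}
The upper bounds for $\mathcal M_{0,1}$, $\mathcal S$ and $\mathcal H$ also hold for punctured pairs.
\end{theorem}

\begin{proof}
The classes are invariant under scaling of $t$ and of $\mu$, so we may take $r=1$ and $\mu(1)=1$.

(i) Every such $\mu\in\mathcal M_{\alpha,\beta}$ is at most $w(t)=\max\{t^\alpha,t^\beta\}$, and $w$ itself belongs to the class. Hence $C(\mathcal M_{\alpha,\beta})=w^*(1)$. If $(\alpha,\beta)$ contains no integer, then $w\in\mathcal W_{\lfloor\alpha\rfloor}$, and $w^*(1)=\Lambda^{\beta-\alpha}$ by Theorem \ref{thm:exact} and \eqref{sigma}. If $\alpha<k<\beta$ for an integer $k$, then $w(t)/t^k\to\infty$ both as $t\to0$ and as $t\to\infty$. Thus $w^*(1)\ge w_\circ(1)=\infty$.

(ii) Subadditivity gives $\mu(t)\le\lceil t\rceil\le1+t$. The upper bound follows from Theorem \ref{thm:exact} and \eqref{affine}. For the lower bound, take
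\[
\mu_n(t)=\min_{j=0,1,2,\dots}\bigl(j+n\max\{t-j,0\}\bigr)\qquad(n\ge1).
\]
These majorants are subadditive, satisfy $\mu_n(1)=1$, and increase to $\lceil t\rceil$. Since $\mu_n(t)\ge t$ and $\mu_n$ is $n$-Lipschitz, Proposition \ref{prop:lower} applies. With \eqref{sigma}, it yields
\[
\log C(\mathcal S)\ge\int\log\lceil t\rceil\,d\sigma(t)=\frac2\pi\sum_{j\ge1}\log\Bigl(1+\frac1j\Bigr)\arctan\frac1{\sqrt j}.
\]
The first five terms contribute more than $0.715$. Each summand is at least $(j+1)^{-3/2}$, so the remaining ones contribute at least $4/(\pi\sqrt7)>0.481$. The total exceeds $1.196>\log3.3$.

(iii) Here $\mu(t)\le w(t):=\max\{1,2t\}$, and $w\in\mathcal W_0$. By \eqref{sigma} and the concavity of $\arctan e^{x/2}$ for $x\ge0$,
\begin{align*}
\log w^\sharp(1)&=\frac{4G}\pi+\frac2\pi\int_0^{\log2}\arctan e^{x/2}\,dx\\
&\le\frac{4G}\pi+\frac{2\log2}\pi\arctan2^{1/4}<1.551<\log4.72 .
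\end{align*}
For the lower bound, let $n\ge2$. Put $\mu_n(t)=\min\{1,nt\}$ for $t\le1$, and
\[
\mu_n(t)=2^j\min\{2,(t/2^j)^n\}\qquad(2^j\le t\le2^{j+1},\ j\ge0).
\]
Then $\mu_n\in\mathcal H$, $\mu_n(1)=1$, and $\log_2\mu_n(t)$ increases to the number of integers $j\ge0$ with $2^j<t$. Proposition \ref{prop:lower} gives
\[
\log_2C(\mathcal H)\ge\frac2\pi\sum_{j\ge0}\arctan2^{-j/2}=1.94\ldots>\log_23.8 .
\]

For $\mathcal M_{0,1}$, $\mathcal S$ and $\mathcal H$ we used Theorem \ref{thm:exact} only with $k=0$, which proves the last assertion.
\end{proof}

We close with the global problem. The passage from one point to two is the usual translation argument (see \cite{RST}), and it works in any dimension.

\begin{corollary}\label{cor:global}
Let $\Omega\subset\C^d$ be a bounded open set, and let $f$ be continuous on $\overline\Omega$ and holomorphic in $\Omega$. Suppose that $|f(\zeta)-f(\zeta')|\le\mu(|\zeta-\zeta'|)$ for all $\zeta,\zeta'\in\partial\Omega$. Then
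\[
|f(z)-f(z')|\le C\mu(|z-z'|)\qquad(z,z'\in\overline\Omega),
\]
where $C=2$ if $\mu$ is a concave majorant, $C=\Lambda$ if $\mu\in\mathcal M_{0,1}$, $C=4$ if $\mu\in\mathcal S$, and $C=4.72$ if $\mu\in\mathcal H$.
\end{corollary}

\begin{proof}
Suppose first that $z'\in\partial\Omega$ and $z\in\Omega$, and let $e=(z-z')/|z-z'|$. The set $\{\lambda\in\C:z'+\lambda e\in\Omega\}$ and the function $\lambda\mapsto f(z'+\lambda e)-f(z')$ form a $\mu$-admissible pair, possibly punctured. So the estimate follows from Theorems \ref{thm:concave} and \ref{thm:classes}. It therefore holds whenever one of the two points lies on $\partial\Omega$.

In general, put $h=z-z'$. The function $\xi\mapsto f(\xi+h)-f(\xi)$ is continuous on the compact set $\overline\Omega\cap(\overline\Omega-h)$ and holomorphic in $\Omega\cap(\Omega-h)$. By the maximum principle, its modulus attains its maximum at a point $\xi$ such that $\xi$ or $\xi+h$ lies on $\partial\Omega$. This maximum is at most $C\mu(|h|)$, by the first case.
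\end{proof}

The examples of Proposition \ref{prop:lower} are constructed to satisfy the boundary condition at one base point only. Hence they give no information on the optimality of Corollary \ref{cor:global}. That question is left open here, as are the exact values of $C(\mathcal S)$ and $C(\mathcal H)$.

\end{document}
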